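\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bb}{\mathfrak b}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\perf}{perf}

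\begin{document}

\title[Blocks of restricted quantum groups]
{Stable, Derived and Morita Equivalences between\\
Blocks of Restricted Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 17B37, 16E35; Secondary 14M15, 16D90}
\keywords{Restricted quantum group, block, derived equivalence,
Morita equivalence, flag variety.}

\begin{abstract}
We classify the blocks of the restricted quantum groups of classical
type, at roots of unity of prime order greater than the Coxeter
number, up to derived equivalence and up to stable equivalence. The
two classifications agree. The complete invariant is a root system
together with a Levi subsystem, except that certain blocks of types
$B_n$, $C_n$ and $G_2$ are derived equivalent to blocks of types
$D_{n+1}$, $A_{2n-1}$ and $B_3$. Outside these three families we also
classify the blocks up to Morita equivalence: every Morita class is
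accounted for by the translation principle and by diagram
automorphisms. The results apply to the restricted two-parameter
quantum groups $\uu_{r,s}(\mathfrak{so}_{2n+1})$ and to the standard
blocks of the exceptional types.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\it 1.1.} Restricted two-parameter quantum groups were
introduced in type $A$ by Benkart and Witherspoon \cite{BW} and in
type $B$ by Hu and Wang \cite{HW}. These authors, and later Hu and Xu
\cite{HX}, determined when two of them are isomorphic as Hopf
algebras. The corresponding question in representation theory is
finer. A restricted quantum group is a product of many blocks, and one
wants to know which of these blocks really differ, also when the Lie
algebra varies.

Several sources of equivalences are known. The translation principle
identifies blocks whose weights lie in the same facet. Andersen,
Jantzen and Soergel \cite{AJS} showed that the principal block does
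not depend on the root of unity. In type $A$, the
$\mathfrak{sl}_2$-categorifications of Chuang and Rouquier \cite{CR}
give a general method for producing derived equivalences.
Bezrukavnikov and Lachowska \cite{BL}, building on \cite{ABG}, and
Lachowska and Qi \cite{LQ} described derived categories of blocks
through cotangent bundles of flag varieties; see \cite{Ri} for
restricted Lie algebras. These results do not tell when two blocks are
\emph{inequivalent}. For the BGG category $\mathcal O$, Coulembier
\cite{C} solved the Morita version of this problem. The present paper
treats restricted quantum groups.

\medskip\noindent{\it 1.2.} A block of $\uu_q(\g)$ has a Levi
subsystem of singular roots, hence a flag variety $G/P$. Theorem
\ref{derived} states that two blocks are derived equivalent if and
only if their stable categories are equivalent, and that this happens
exactly when the root systems and Levi subsystems agree \emph{after
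$G$ is replaced by the full connected automorphism group of $G/P$}.
The replacement matters in three cases. For instance, some blocks of
$\uu_{r,s}(\mathfrak{so}_{2n+1})$ are derived equivalent to blocks of
$\uu_q(\mathfrak{so}_{2n+2})$. The equivalences come from combining
\cite{LQ} with theorems of Demazure \cite{D} and Kaledin \cite{Ka}.
For the converse we recover the ring of functions on $T^*(G/P)$ from
the stable category, and the Levi subgroup from that ring.

Theorem \ref{morita} gives the Morita classification: outside the
three cases, a block determines its facet up to the evident
symmetries. The difficulty is that an abstract Morita equivalence
comes with no information about weights. We prove that it can be
adjusted to respect the grading by the root lattice, and that the
graded Cartan matrix then determines the facet. The idea of recovering
standard modules from the algebra is taken from \cite{C}, but the
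argument is different because our poset has no maximal element.

Three limitations should be stated. The order of $q$ is a prime, as in
\cite{LQ}. In the exceptional types we treat only the standard blocks
of Definition \ref{std}; in the classical types all blocks are
standard. Finally, we do not decide whether the derived equivalent
blocks in the three special cases are Morita equivalent.

\medskip\noindent{\it 1.3.} Section 2 sets up the blocks and reduces
the two-parameter case to the one-parameter case. Section 3 contains
the geometry. Stable and derived equivalences are classified in
Section 4. Section 5 shows that the root lattice grading of a block is
intrinsic, and Section 6 uses this to classify Morita equivalences.
In Section 7 we count the classes in types $A$ and $B$.

\section{Restricted quantum groups and their blocks}

\noindent{\it 2.1.} The ground field is $\CC$. Modules are
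finite-dimensional unless otherwise stated, and all functors are
$\CC$-linear. Equivalences of derived or stable categories are
understood to be triangulated.

Let $\g$ be a simple Lie algebra of rank $n$, with adjoint group $G$,
root system $\Phi$, simple roots $\Pi=\{\alpha_1,\dots,\alpha_n\}$ in
Bourbaki's numbering, Weyl group $W$, root lattice $Q$, weight lattice
$\Lambda$ and Coxeter number $h$. Let $\ell>h$ be a prime and $q$ a
primitive $\ell$th root of unity. We write $\uu_q(\g)$ for Lusztig's
restricted quantum group, of dimension $\ell^{\dim\g}$. The same
assumptions are made on a second pair $(\g',q')$ whenever one occurs.

\medskip\noindent{\it 2.2.} Simple $\uu_q(\g)$-modules are indexed by
their highest weights $\lambda\in\Lambda/\ell\Lambda$. We use the
coordinate $x=(\lambda+\rho)/\ell$. By the linkage principle, the
blocks correspond to the orbits of $W\ltimes\Lambda$ on
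$\ell^{-1}\Lambda$. Denote the block of $x$ by $\bb(x)$, and put
$$
\Phi_x=\{\alpha\in\Phi\mid\langle x,\alpha^\vee\rangle\in\ZZ\}.
$$
Each block is self-injective. It is a simple algebra exactly when
$\Phi_x=\Phi$. Two points $x,x'$ lie in the same \emph{facet} if
$\Phi_x=\Phi_{x'}$ and
$\lfloor\langle x,\alpha^\vee\rangle\rfloor
=\lfloor\langle x',\alpha^\vee\rangle\rfloor$ for all $\alpha\in\Phi$.

\begin{defi}\label{std}
A block is \emph{standard} if it equals $\bb(x)$ for some $x$ with
$0\le\langle x,\alpha^\vee\rangle<1$ for all $\alpha\in\Phi^+$. For
such $x$, the system $\Phi_x=\Phi_I$ is generated by
$I=\Pi\cap\Phi_x$, and we call $X=G/P_I$ a \emph{flag variety of the
block}.
\end{defi}

Every subset $I\subseteq\Pi$ occurs: take for $\ell x$ the sum of the
fundamental weights indexed by $\Pi\setminus I$.

\begin{lemm}\label{classical}
In types $A$, $B$, $C$ and $D$ every block is standard.
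\end{lemm}
\begin{proof}
Let $\theta^\vee=\sum_{i\ge1}m_i\alpha_i^\vee$ be the highest coroot,
and set $m_0=1$. Choose $x$ in the closed fundamental alcove. The
numbers $a_0=\ell(1-\langle x,\theta^\vee\rangle)$ and
$a_i=\ell\langle x,\alpha_i^\vee\rangle$ are nonnegative integers, and
$$
\textstyle\sum_{i=0}^n m_ia_i=\ell.
$$
In the classical types $m_i\in\{1,2\}$. As $\ell$ is odd, $a_i>0$ for
some $i$ with $m_i=1$. The stabilizer of the alcove in
$W\ltimes\Lambda$ is transitive on the nodes with $m_i=1$. So we may
assume that $a_0>0$.
\end{proof}

\noindent{\it 2.3.} Let $I\ne\Pi$, let $X=G/P_I$, and let
$\widehat G=\Aut(X)^\circ$. This is a simple adjoint group, and
$X=\widehat G/P_{\widehat I}$ for a set $\widehat I$ of simple roots
of its root system $\widehat\Phi$. By a theorem of Onishchik and
Demazure \cite{D}, $\widehat G=G$ apart from the following cases. The
second and fifth columns give the only simple root outside $I$ and
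outside $\widehat I$.
$$
\begin{array}{cc|c|cc}
\Phi& &X&\widehat\Phi& \\ \hline
B_n\ (n\ge3)&\alpha_n&\text{spinor variety}&D_{n+1}&\alpha_{n+1}\\
C_n\ (n\ge2)&\alpha_1&\mathbb P^{2n-1}&A_{2n-1}&\alpha_1\\
G_2&\alpha_1&\text{quadric of dimension }5&B_3&\alpha_1
\end{array}
$$

\begin{defi}
The \emph{type} of a nonsimple standard block is the isomorphism class
of the pair $(\widehat\Phi,\widehat\Phi_{\widehat I})$. The block is
\emph{special} if $(\Phi,I)$ appears in the table.
\end{defi}

The $W$-orbit of $\Phi_x$ depends only on the block, and no subset $I$
in the table is conjugate to another subset of $\Pi$. Hence both
notions are well defined.

\medskip\noindent{\it 2.4.} Let $r\ne s$ be $\ell$th roots of unity,
where $\ell>2n\ge4$ is prime. The Hopf algebra
$\uu_{r,s}(\mathfrak{so}_{2n+1})$ of \cite{HW} has dimension
$\ell^{2n^2+2n}$. It is generated by skew-primitive elements $e_i,f_i$
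and commuting group-like elements $\omega_i,\omega_i'$ of order
$\ell$, and
$$
\omega_je_i\omega_j^{-1}=p_{ij}e_i,\qquad
\omega_j'e_i\omega_j'^{-1}=p_{ji}^{-1}e_i,\qquad
[e_i,f_j]=\delta_{ij}\frac{\omega_i-\omega_i'}{r_i-s_i}.
$$
The group acts on $f_i$ by the inverse scalars. Let $q$ be the
$\ell$th root of unity with $q^2=rs^{-1}$, and give the short roots
squared length $2$. Then $p_{ij}=q^{(\alpha_i,\alpha_j)}c_{ij}$ with
$c_{ii}=1=c_{ij}c_{ji}$. The next lemma is a form of the usual
twisting argument; compare \cite{PHR}.

\begin{lemm}\label{twoparam}
As an algebra, $\uu_{r,s}(\mathfrak{so}_{2n+1})$ is a product of
$\ell^n$ copies of $\uu_q(\mathfrak{so}_{2n+1})$.
\end{lemm}
\begin{proof}
Square roots are unique in a group of odd order. Put
$$
K_i=(\omega_i\omega_i'^{-1})^{1/2},\quad
z_i=(\omega_i\omega_i')^{1/2},\quad
E_i=e_iz_i^{-1/2},\quad F_i=f_iz_i^{-1/2}.
$$
Then $K_j$ acts on $e_i$ by $q^{(\alpha_i,\alpha_j)}$, and $z_j$ acts
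on it by $c_{ij}$. It follows that
$[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(r_i-s_i)$.

The algebra generated by the $e_i$ has dimension $\ell^{n^2}$. It maps
onto the Nichols algebra of its braiding, which is a twist of
$\uu_q^+$ by a bicharacter and has the same dimension. So the two are
equal. Passing from the $e_i$ to the $E_i$ removes the twist, and the
same holds for the $F_i$. After rescaling the $F_i$ we get an algebra
map $\uu_q\to\uu_{r,s}$.

The matrix $((\alpha_i,\alpha_j))$ is invertible modulo $\ell$. So each
$z_i$ becomes central after multiplication by a monomial in the $K_j$.
This gives a surjection
$\uu_q\otimes\CC[(\ZZ/\ell)^n]\to\uu_{r,s}$ between algebras of equal
dimension.
\end{proof}

\section{Blocks and cotangent bundles}

\noindent{\it 3.1.} In this section $X=G/P$ with $P\ne G$. Let
$\cD(X)$ be the derived category of coherent dg modules over the sheaf
of dg algebras $\Sym(T_X[-2])$ with zero differential.

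\begin{theorem}[{\cite[\S2.4]{BL}, \cite[\S2.1, Theorem 2.1]{LQ}}]
\label{local}
If $X$ is a flag variety of a nonsimple standard block $\bb$, then
$D^b(\bb)\simeq\cD(X)$.
\end{theorem}

Let $\CC^*$ act on $T^*X$ by dilation. Adding twice the weight to the
cohomological degree defines a functor
$D^b\mathrm{Coh}^{\CC^*}(T^*X)\to\cD(X)$, written
$\mathcal F\mapsto\widetilde{\mathcal F}$. Its image generates
$\cD(X)$, and
\begin{equation}\label{shear}
\Hom(\widetilde{\mathcal F},\widetilde{\mathcal F}'[m])
=\bigoplus_{i+2j=m}\Ext^i_{T^*X}(\mathcal F,\mathcal F')_j,
\end{equation}
where the subscript denotes the weight; see \cite{ABG,BL}.

\medskip\noindent{\it 3.2.} Our basic invariant is the graded ring
$$
R=R(X)=\CC[T^*X]=\bigoplus_{j\ge0}H^0(X,\Sym^jT_X).
$$
The moment map $T^*X\to\g$ is projective and generically finite.
Therefore $Y=\Spec R$ is normal, and $T^*X\to Y$ is a projective
symplectic resolution. In particular $Y$ has canonical Gorenstein
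singularities, the resolution is an isomorphism over the smooth locus
$Y_{\rm reg}$, and $H^{>0}(T^*X,\mathcal O)=0$. The following fact is
well known.

\begin{lemm}\label{ringlevi}
Let $L$ be a Levi subgroup of $P$. The graded ring $R(G/P)$ depends
only on $(G,L)$. As a $G$-module it is isomorphic to $\CC[G/L]$.
\end{lemm}
\begin{proof}
Let $\mathfrak z$ be the centre of $\mathrm{Lie}\,L$, let
$\mathfrak n$ be the nilradical of $\mathrm{Lie}\,P$, and put
$\mathcal X=G\times_P(\mathfrak z+\mathfrak n)$. This smooth variety is
proper over $\g\times\mathfrak z$. Its part over the generic points of
$\mathfrak z$ is $G/L\times\mathfrak z^{\rm gen}$. So
$\CC[\mathcal X]$ is the integral closure of the image of
$\CC[\g\times\mathfrak z]$ in $\CC(G/L\times\mathfrak z)$. This graded
ring does not involve $P$. By the vanishing of higher cohomology,
$R=\CC[\mathcal X]/\mathfrak z^*\CC[\mathcal X]$.

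For generic $z\in\mathfrak z$, the variety
$G/L=G\times_P(z+\mathfrak n)$ is an affine bundle over $X$ modelled
on $T^*X$. Filter its functions by degree along the fibres. The same
vanishing gives $\mathrm{gr}\,\CC[G/L]=R$.
\end{proof}

\begin{lemm}\label{autR}
The identity component of the group of graded automorphisms of $R(X)$
is $\widehat G\times\CC^*$.
\end{lemm}
\begin{proof}
Let $\delta$ be a derivation of $R$ of degree zero. Contracting it with
the symplectic form gives a regular $1$-form on $Y_{\rm reg}$. Since
$Y$ has canonical singularities, this form extends to the resolution
$T^*X$ by \cite[Theorem 1.4]{GKKP}. Hence $\delta$ lifts to a
$\CC^*$-invariant vector field on $T^*X$.

Such vector fields map onto $H^0(X,T_X)=\mathrm{Lie}\,\widehat G$, with
kernel $H^0(X,T_X\otimes\Omega_X)$. The tangent bundle of $X$ is simple
\cite{AB}, so the kernel is spanned by the Euler field. Thus the
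subgroup $\widehat G\times\CC^*$ has the full Lie algebra.
\end{proof}

\noindent{\it 3.3.} A \emph{tilting generator} is a vector bundle that
generates the derived category and has no higher self-extensions. We
write a hat for completion at the vertex of $Y$.

\begin{theorem}[{Kaledin \cite[Theorems 1.4, 1.8 and the proof of
Theorem 1.6]{Ka}}]\label{kaledin}
Let $Y=\Spec R$ be a normal variety, with $R$ positively graded. Every
projective symplectic resolution of $Y$ carries a $\CC^*$-equivariant
tilting generator. For two such resolutions, the generators can be
chosen so that their completed endomorphism algebras are isomorphic
over $\widehat R$.
\end{theorem}

Let $\cE$ be an equivariant tilting generator on $T^*X$, and let
$\cA=\End(\cE)$. This is a graded algebra, finite over $R$. Over
$Y_{\rm reg}$ it is the endomorphism algebra of a vector bundle.
Grothendieck duality gives $\mathrm{RHom}_R(\cA,R)\cong\cA$, so $\cA$
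is a reflexive $R$-module. Its centre is $R$.

View $\cA$ as a dg algebra with zero differential, with weight $j$
placed in degree $2j$. By \eqref{shear}, it is the derived
endomorphism algebra of the generator $\widetilde\cE$. In the setting
of Theorem \ref{local} we obtain
\begin{equation}\label{perf}
D^b(\bb)\simeq\perf(\cA).
\end{equation}
Let $E\in D^b(\bb)$ correspond to the free module. It generates
$D^b(\bb)$ as a thick subcategory, and $\End^*(E)=\cA$ lies in even
degrees.

\begin{lemm}\label{inner}
Every $R$-linear derivation of $\cA$ has the form $\mathrm{ad}\,a$ with
$a\in\cA$. If it has degree zero, we may take $a$ of degree zero.
\end{lemm}
\begin{proof}
Over $Y_{\rm reg}$ the derivation is $\mathrm{ad}\,a$ for a unique
section $a$ of trace zero. The complement of $Y_{\rm reg}$ has
codimension at least two, so $a\in\cA$ by reflexivity. Uniqueness
gives the statement on degrees.
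\end{proof}

\begin{prop}\label{flop}
Let $X,X'$ be flag varieties of nonsimple standard blocks $\bb,\bb'$.
If $R(X)\cong R(X')$ as graded algebras, then
$D^b(\bb)\simeq D^b(\bb')$.
\end{prop}
\begin{proof}
Choose $\cA,\cA'$ by Theorem \ref{kaledin}, and identify their
completions. Their Euler derivations $\partial,\partial'$ agree on
$\widehat R$. By Lemma \ref{inner} and flat base change,
$\partial'=\partial+\mathrm{ad}\,a$ for some $a\in\widehat\cA$.

On the $(\cA,\cA')$-bimodule $N=\widehat\cA$, put
$\nabla m=\partial m-ma$. Then
$$
\nabla(umv)=\partial(u)mv+u(\nabla m)v+um\,\partial'(v).
$$
The operator $\nabla$ acts on each finite-dimensional quotient
$N/R_+^kN$. Since $R_+$ has positive degrees, $N$ is the completion of
the sum $N^\circ$ of its generalized eigenspaces. The integer parts of
the real parts of the eigenvalues make $N^\circ$ a graded bimodule. It
is invertible because its completion is. So $\cA$ and $\cA'$ are graded
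Morita equivalent, and \eqref{perf} completes the proof.
\end{proof}

\section{Stable and derived equivalences}

\noindent{\it 4.1.} Our first classification is the following.

\begin{theorem}\label{derived}
Let $\bb$ and $\bb'$ be nonsimple standard blocks of $\uu_q(\g)$ and
$\uu_{q'}(\g')$. The following are equivalent.
\begin{enumerate}
\item $D^b(\bb)\simeq D^b(\bb')$.
\item The stable module categories of $\bb$ and $\bb'$ are equivalent.
\item The blocks $\bb$ and $\bb'$ have the same type.
\end{enumerate}
\end{theorem}

\noindent{\it 4.2.} For a triangulated category $\cT$, let $Z^m(\cT)$
be the space of natural transformations $\mathrm{id}\to[m]$ that commute
with the shift up to the sign $(-1)^m$. The homogeneous elements of
positive degree that are nilpotent on each object span an ideal
$\mathrm{Nil}$. Put
$$
Z_{\rm red}(\cT)=\Bigl(\CC\oplus\bigoplus_{m>0}Z^m(\cT)\Bigr)\Big/
\mathrm{Nil}.
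$$

\begin{lemm}\label{centre}
Let $X$ be a flag variety of a nonsimple standard block $\bb$, and let
$\cT$ be the derived or the stable category of $\bb$. Then
$Z_{\rm red}(\cT)\cong R(X)$, with degrees doubled.
\end{lemm}
\begin{proof}
By \eqref{perf}, $R$ acts centrally on $D^b(\bb)$. The stable category
is the quotient of $D^b(\bb)$ by the perfect complexes \cite{Rk}, so
$R$ acts on it as well. As $\bb$ is self-injective, there is in both
cases an $N>0$ such that $\cA\to\End^*_\cT(E)$ is bijective in degrees
$\ge N$. No nonzero element of $R$ is therefore nilpotent on $E$, and
$R\to Z_{\rm red}(\cT)$ is injective.

Let $z\in Z^m(\cT)$ with $m>0$. Multiplication by $z_E$ is an
$R$-linear endomorphism of $\cA^{\ge N}$. It commutes with left and
right multiplication by $\cA^{\ge N}$. Over the fraction field of $R$,
the space $\cA^{\ge N}$ becomes a full matrix algebra. So this
endomorphism is multiplication by a rational function $f$. It preserves
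a faithful finite $R$-module, and $R$ is normal. Hence $f\in R$.

Now $(z-f)_E$ annihilates everything of degree $\ge N$, including its
own high powers. So it is nilpotent. The objects on which a central
element is nilpotent form a thick subcategory, and $E$ generates $\cT$.
Thus $z-f\in\mathrm{Nil}$.
\end{proof}

\noindent{\it 4.3.} The symmetrization in the next proof is that of
Larsen and Pink \cite{LP}.

\begin{lemm}\label{dimdata}
If $\CC[G/L_I]\cong\CC[G/L_J]$ as $G$-modules, then $\Phi_I$ and
$\Phi_J$ are conjugate under $W$.
\end{lemm}
\begin{proof}
The hypothesis says that $\dim V^{L_I}=\dim V^{L_J}$ for all
$G$-modules $V$. Let $\rho_I$ be the half sum of the positive roots of
$\Phi_I$. Weyl's formula for $L_I$ shows that $\dim V^{L_I}$ is the
constant term of $f_I\cdot\mathrm{ch}\,V$, where
$$
f_I=\sum_{w\in W_I}\mathrm{sgn}(w)\,e^{\rho_I-w\rho_I}.
$$
So $f_I$ and $f_J$ have the same average over $W$. The unique exponent
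of greatest length in $f_I$ is $2\rho_I$. Hence $2\rho_I$ and $2\rho_J$
are conjugate under $W$.

In the Langlands dual Lie algebra, $2\rho_I$ is the neutral element of
a principal $\mathfrak{sl}_2$-triple of the Levi subalgebra given by
$I$. A nilpotent orbit is determined by its neutral element. So the
principal nilpotents of the two Levi subalgebras are conjugate. By the
Bala--Carter theorem \cite[Chapter 8]{CM}, the Levi subalgebras are
conjugate.
\end{proof}

\noindent{\it 4.4. Proof of Theorem \ref{derived}.} That (1) implies
(2) is Rickard's theorem \cite{Rk}. Let $X,X'$ be flag varieties of the
two blocks.

Assume (2). By Lemma \ref{centre}, $R(X)\cong R(X')$ as graded
algebras. By Lemma \ref{autR}, this isomorphism identifies
$\widehat G$ with $\widehat G'$, since these are the commutator
subgroups of the connected automorphism groups. It is then an
isomorphism of $\widehat G$-modules. Lemmas \ref{ringlevi} and
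\ref{dimdata}, applied to $\widehat G$, give (3).

Assume (3). Then $X$ and $X'$ are quotients of $\widehat G$ by
parabolic subgroups with a common Levi subgroup. Lemma \ref{ringlevi}
and Proposition \ref{flop} give (1). \hfill\qed

\section{The root lattice grading is intrinsic}

\noindent{\it 5.1.} Let $\bb=\bb(x)$ be a nonsimple standard block with
basic algebra $\sB$. The group $\Aut(\sB)$ acts on
$R=Z_{\rm red}(D^b(\sB))$ through $\Out(\sB)$. This action is
algebraic. Indeed, the sum $S$ of the simple modules generates
$D^b(\sB)$, so evaluation on $S$ exhibits $R$ as a subquotient of the
rational $\Aut(\sB)$-module $\Ext^*(S,S)$.

We use the relation between gradings and tori of outer automorphisms,
for which see \cite{Ro}. The following lemma is standard.

\begin{lemm}\label{gradable}
Let $\sB$ be given a $\ZZ$-grading. Every $M\in D^b(\sB)$ with
$\Hom(M,M[1])=0$ lifts to the bounded derived category of graded
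modules.
\end{lemm}
\begin{proof}
Represent $M$ by a bounded above complex $(C,d)$ of finitely generated
projectives. Grade each term, and let $\partial$ be the degree
operator. Then $[\partial,d]$ is a $\sB$-linear cocycle of degree one,
so it equals $[t,d]$ for a $\sB$-linear map $t$. The generalized
eigenspaces of $\partial-t$ are subcomplexes. A homogeneous element of
$\sB$ shifts the eigenvalue by its degree. The integer parts of the
real parts of the eigenvalues therefore grade $C$. Now truncate.
\end{proof}

\begin{prop}\label{notorus}
No nontrivial subtorus of $\Out(\sB)$ acts trivially on $R$.
\end{prop}
\begin{proof}
Take a $\ZZ$-grading of $\sB$ whose one-parameter group acts trivially
on $R$. We have to show that this group consists of inner
automorphisms. We call the new degree the \emph{weight}, and write
$\langle m\rangle$ for its shift.

Since $\cA$ lies in even degrees, Lemma \ref{gradable} lifts the
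indecomposable summands $E_i$ of $E$. This gives $\cA=\End^*(E)$ a
weight grading in which $R$ and the projections $\varepsilon_i$ onto
the $E_i$ have weight zero. By Lemma \ref{inner}, the weight operator
is $\mathrm{ad}\,a$ with $a\in\End(E)$, and $a$ commutes with the
$\varepsilon_i$. Each $\End(E_i)$ is local, so the semisimple part of
$a$ is $\sum_ic_i\varepsilon_i$ with $c_i\in\CC$. The weight operator
is semisimple, hence equals $\mathrm{ad}\sum_ic_i\varepsilon_i$. Thus
the nonzero space $\varepsilon_i\cA\varepsilon_j$ has the single weight
$c_i-c_j$. After shifting the lifts, all of $\cA$ has weight zero.
This means that the objects $E\langle m\rangle$, $m\in\ZZ$, are
mutually orthogonal.

These objects generate the graded derived category. To see this, take a
graded object $M$. Finitely many homogeneous generators of the
$\cA$-module $\Hom^*(E,M)$ give a graded map to $M$ from a sum of
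shifts of $E$. The map from $M$ to its cone is killed by
$\Hom^*(E,-)$. Repeat this with the cone. Since $M$ lies in the thick
subcategory generated by $E$ when weights are forgotten, a long enough
composite of these maps is zero. So $M$ is a summand of an iterated
extension of shifts of $E$ in the graded category too.

The graded derived category is therefore the direct sum of the thick
subcategories generated by the $E\langle m\rangle$. Shift the simple
modules $S_i$ so that they lie in the summand $m=0$. Then
$\Ext^1(S_i,S_j\langle m\rangle)=0$ for $m\ne0$. So all maps between
their projective covers have weight zero. Hence there are integers
$d_i$ such that the $(i,j)$ Peirce component of $\sB$ is homogeneous of
weight $d_i-d_j$. Such a grading comes from inner automorphisms.
\end{proof}

\noindent{\it 5.2.} Put $\Omega=(W\ltimes Q)x$. Consider
$\Lambda$-graded $\uu_q(\g)$-modules on which each $K_i$ acts according
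to the grading. Let $\cC$ be the category of those whose composition
factors have highest weights $\ell y-\rho$ with $y\in\Omega$. An
element $\mu\in Q$ acts on $\cC$ by shifting weights by $\ell\mu$.

As $\ell$ is prime to $|\Lambda/Q|$, the lifts to $\cC$ of a simple
$\bb$-module form one free $Q$-orbit. So $\cC$ is the category of graded
modules for a $Q$-grading of $\sB$. Let $T=\Hom(Q,\CC^*)$ act on $\sB$
through this grading.

\begin{lemm}\label{maxtorus}
Suppose that $\bb$ is not special. Then $T$ acts faithfully on $R$, as
a maximal torus of $\widehat G$. Its nonzero weights on $R_1$ are the
roots in $\Phi$.
\end{lemm}
\begin{proof}
By Ginzburg and Kumar \cite{GK}, $H^*(\uu_q(\g),\CC)$ is the ring of
functions on the nilpotent cone. It is generated by $H^2\cong\g$, and
$\Ext^*(S,S)$ is finite over it. The tensor product action gives a
$T$-equivariant map $H^2\to R_1$.

Its kernel consists of the linear forms that vanish on the support
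variety of $S$. This variety is $G$-stable, because $S$ extends to
Lusztig's divided power algebra \cite{O}. It is nonzero, because $S$ is
not projective. Since $\g$ is simple, the kernel is zero. As $\bb$ is
not special, $\dim R_1=\dim\widehat G=\dim\g$. So $R_1\cong\g$ as a
$T$-module.

The weights generate $Q$, so the action is faithful. They sum to zero,
so the projection of $T$ to the factor $\CC^*$ in Lemma \ref{autR} is
trivial. Finally, $\dim T=n$ is the rank of $\widehat G$.
\end{proof}

\begin{prop}\label{lift}
Let $\bb,\bb'$ be Morita equivalent nonsimple standard blocks, neither
of them special. Then there are an isomorphism of root systems
$\Phi\cong\Phi'$ and an equivalence $\cC\simeq\cC'$ that commutes with
the shifts under the induced isomorphism $Q\cong Q'$.
\end{prop}
\begin{proof}
Identify the two basic algebras with $\sB$. Let $O$ be the identity
component of the preimage of $\widehat G$ in $\Out(\sB)$. By
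Proposition \ref{notorus}, $O$ has rank at most that of $\widehat G$.
By Lemma \ref{maxtorus}, $T$ and $T'$ embed as maximal tori of $O$, so
they are conjugate. After changing the identification by an
automorphism of $\sB$, we may assume that $T=T'$ inside $\Out(\sB)$.
Comparing weights on $R_1$ identifies $\Phi$ with $\Phi'$.

Regard $\sB$ as a bimodule, with one grading on the algebra acting from
the left and the other on the algebra acting from the right. This
indecomposable bimodule is isomorphic to all its twists by $T$. The
pairs consisting of an element of $T$ and such an isomorphism form an
extension of $T$ by $\CC^*\times U$, with $U$ unipotent. Such an
extension splits. So the bimodule can be graded, and it gives the
required equivalence.
\end{proof}

\section{Morita equivalences}

\noindent{\it 6.1.} The second classification is finer than the first.

\begin{theorem}\label{morita}
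Let $\bb(x)$ and $\bb(x')$ be nonsimple standard blocks of $\uu_q(\g)$
and $\uu_{q'}(\g')$, neither of them special. If they are Morita
equivalent, then there are an isomorphism $\sigma:\Phi\to\Phi'$ and a
weight $\eta\in\Lambda'$ such that $\sigma(x)+\eta$ and $x'$ lie in the
same facet. If $q=q'$, the converse holds.
\end{theorem}

\noindent{\it 6.2.} We recall some facts on baby Verma modules; see
\cite[\S\S2--6]{AJS}. For $y\in\Omega$, let $z_y\in K_0(\cC)$ be the
class of the baby Verma module of highest weight $\ell y-\rho$. Its
character is $e^{\ell(y-\rho)}$ times the Steinberg character, which is
$W$-invariant. So the baby Verma modules for any other positive system
$\Psi\subset\Phi$ have the same classes. Let $L_\Psi(y)$ be the simple
head of the one of class $z_y$. The map $y\mapsto L_\Psi(y)$ is a
$Q$-equivariant bijection from $\Omega$ onto the simple objects of
$\cC$.

Write $y'\le_\Psi y$ if $y-y'\in\RR_{\ge0}\Psi$. For $\alpha\in\Phi$,
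put
$$
\alpha{\downarrow}y=y-\{\langle y,\alpha^\vee\rangle\}\,\alpha
=s_\alpha y+\lfloor\langle y,\alpha^\vee\rangle\rfloor\,\alpha,
$$
where the braces denote the fractional part. The following statements
hold.
\begin{enumerate}
\item[(Z1)] If $L_\Psi(y')$ occurs in $z_y$, then $y'\le_\Psi y$.
\item[(Z2)] The projective cover of a simple object $L$ has class
$\sum_y(z_y:L)\,z_y$.
\item[(Z3)] Let $\alpha$ be simple in $\Psi$, and let
$y'\in y-\RR_{>0}\alpha$. Then $L_\Psi(y')$ occurs in $z_y$ if and only
if $\alpha\notin\Phi_y$ and $y'=\alpha{\downarrow}y$.
\end{enumerate}
Statement (Z3) is the rank one computation, applied to the
$\alpha$-string through the highest weight.

\medskip\noindent{\it 6.3.} Now fix an equivalence as in Proposition
\ref{lift}. Use it to identify $\Phi$ with $\Phi'$ and $K_0(\cC)$ with
$K_0(\cC')$. Data attached to the second block carry a prime.

\begin{lemm}\label{verma}
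There is a $Q$-equivariant bijection $\varphi:\Omega\to\Omega'$ with
$z'_{\varphi(y)}=z_y$.
\end{lemm}
\begin{proof}
The $\ZZ[Q]$-module $K_0(\cC)$ has a finite basis of simple objects
$L_j$. Choose representatives $y_i$ for $\Omega/Q$, and write
$z_{y_i}=\sum_jD_{ij}[L_j]$. Define the square matrix $D'$ in the same
way. Let $*$ denote transposition combined with
$e^\mu\mapsto e^{-\mu}$. By (Z2), the graded Cartan matrix is
$$
D^*D=D'^*D'.
$$

Put $\Delta=\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})\in\ZZ[Q]$. It acts on
characters through $\prod(1-e^{-\ell\alpha})$. The baby Verma module of
highest weight $\lambda$ has character
$e^\lambda\prod(1-e^{-\ell\alpha})/(1-e^{-\alpha})$. Hence
$\Delta[L_j]$ is a finite integral combination of the $z_y$. So $D$ is
invertible over the fraction field, and $\Delta D^{-1}$ has entries in
$\ZZ[Q]$.

The matrix $M=D'D^{-1}$ satisfies $M^*M=1$. Its entries are therefore
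bounded on the compact torus $\Hom(Q,S^1)$, wherever $\Delta\ne0$. It
follows that the entries of $\Delta M$ vanish on each compact subtorus
$e^\alpha=1$. The roots are primitive in $Q$, so the factors
$1-e^{-\alpha}$ are pairwise nonassociate primes of $\ZZ[Q]$. Each of
them divides the entries of $\Delta M$. Thus $M$ has entries in
$\ZZ[Q]$.

Take constant terms on the diagonal of $MM^*=1$. In each row of $M$,
the squares of all the integer coefficients sum to $1$. So $M$ is a
monomial matrix with entries $\pm e^\mu$. The signs are positive,
because $D$ and $D'$ have nonnegative coefficients.
\end{proof}

\begin{lemm}\label{heads}
For every $\Psi$ and every $y\in\Omega$, we have
$L'_\Psi(\varphi(y))=L_\Psi(y)$.
\end{lemm}
\begin{proof}
Define a $Q$-equivariant permutation $\pi$ of $\Omega$ by
$L_\Psi(\pi y)=L'_\Psi(\varphi(y))$. This simple object occurs in
$z'_{\varphi(y)}=z_y$ and in $z_{\pi y}=z'_{\varphi(\pi y)}$. By (Z1),
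$$
\pi y\le_\Psi y,\qquad\varphi(y)\le_\Psi\varphi(\pi y).
$$
As $\Omega/Q$ is finite, $\pi^my=y+\mu$ for some $m>0$ and $\mu\in Q$.
The two inequalities give $\mu\le_\Psi0$ and $\mu\ge_\Psi0$. So
$\mu=0$, and the decreasing chain $y,\pi y,\dots,\pi^my$ is constant.
\end{proof}

\begin{lemm}\label{down}
For all $y\in\Omega$ and $\alpha\in\Phi$, we have
$\Phi_{\varphi(y)}=\Phi_y$ and
$\varphi(\alpha{\downarrow}y)=\alpha{\downarrow}\varphi(y)$.
\end{lemm}
\begin{proof}
Choose $\Psi$ in which $\alpha$ is simple. Suppose that
$\alpha\notin\Phi_y$, and put $y_1=\alpha{\downarrow}y$. Then
$\alpha{\downarrow}y_1=y-\alpha$. By (Z3), $L_\Psi(y_1)$ occurs in
$z_y$, and $L_\Psi(y-\alpha)$ occurs in $z_{y_1}$. Lemma \ref{heads}
and (Z1) give
$$
\varphi(y)-\alpha\le_\Psi\varphi(y_1)\le_\Psi\varphi(y).
$$
Since $\alpha$ is simple and $y_1\ne y$, we get
$\varphi(y_1)\in\varphi(y)-\RR_{>0}\alpha$. Now (Z3) for the second
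block shows that $\alpha\notin\Phi_{\varphi(y)}$ and
$\varphi(y_1)=\alpha{\downarrow}\varphi(y)$. By symmetry,
$\Phi_y=\Phi_{\varphi(y)}$. If $\alpha\in\Phi_y$, then
$\alpha{\downarrow}$ fixes both $y$ and $\varphi(y)$.
\end{proof}

\noindent{\it 6.4. Proof of Theorem \ref{morita}.} Assume that the
blocks are Morita equivalent, and keep the notation of 6.3. The
conclusion is unchanged if $x'$ is moved within $\Omega'$, so we may
take $x'=\varphi(x)$. Then $\Phi_x=\Phi_{x'}$. For $w\in W$ and
$\beta\in\Phi$, put
$$
\mu_w=\varphi(wx)-wx',\qquad
d(\beta)=\lfloor\langle x',\beta^\vee\rangle\rfloor
-\lfloor\langle x,\beta^\vee\rangle\rfloor.
$$
Suppose that $\mu_w\in Q$. Apply Lemma \ref{down} with $y=wx$ and
$\alpha=w\beta$. Both $\varphi$ and $\alpha{\downarrow}$ commute with
translations by $Q$, so
$$
\varphi(ws_\beta x)+\lfloor\langle x,\beta^\vee\rangle\rfloor\,w\beta
=ws_\beta x'+\lfloor\langle x',\beta^\vee\rangle\rfloor\,w\beta+\mu_w.
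$$
In other words,
\begin{equation}\label{cocycle}
\mu_{ws_\beta}-\mu_w=d(\beta)\,w\beta.
\end{equation}
Since $\mu_1=0$, induction shows that all $\mu_w$ lie in $Q$. So
\eqref{cocycle} holds for all $w$ and $\beta$.

Define $\eta\in\Lambda$ by $\langle\eta,\alpha_i^\vee\rangle
=d(\alpha_i)$. By \eqref{cocycle} for the simple roots, $\mu_w+w\eta$
does not depend on $w$. Then \eqref{cocycle} gives
$d(\beta)=\langle\eta,\beta^\vee\rangle$ for every root $\beta$. Hence
$x+\eta$ and $x'$ lie in the same facet.

Conversely, let $q=q'$. The block $\bb(x)$ depends only on the orbit of
$x$ under $W\ltimes\Lambda$. An isomorphism of Dynkin diagrams induces
an isomorphism of restricted quantum groups. So we may assume that $x$
and $x'$ lie in the same facet. The translation functor
$\cC\to\cC'$ is then an equivalence that commutes with the shifts
\cite[\S7]{AJS}. It identifies the basic algebras. \hfill\qed

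\section{Counting blocks in types $A$ and $B$}

\noindent{\it 7.1.} For $\g=\mathfrak{sl}_m$, a facet of the closed
fundamental alcove is given by the nonempty set of nodes with $a_i>0$,
in the notation of Lemma \ref{classical}. These nodes cut the cyclic
affine diagram into arcs, whose lengths form a composition of $m$.
Every composition occurs, since $\ell>m$. No block is special, so the
two theorems give the following.

\begin{coro}
The Morita classes of blocks of $\uu_q(\mathfrak{sl}_m)$ correspond to
the compositions of $m$ up to rotation and reversal. The derived
classes correspond to the partitions of $m$. \hfill\qed
\end{coro}

For example, the blocks of $\uu_q(\mathfrak{sl}_6)$ attached to
$(1,1,2,2)$ and $(1,2,1,2)$ are derived equivalent but not Morita
equivalent.

\medskip\noindent{\it 7.2.} We return to the algebras of \cite{HW}. Let
$p(k)$ be the number of partitions of $k$.

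\begin{coro}
Let $n\ge2$, let $\ell>2n$ be prime, and let $r\ne s$ be $\ell$th roots
of unity. The blocks of $\uu_{r,s}(\mathfrak{so}_{2n+1})$ fall into
$$
p(0)+p(1)+\dots+p(n)
$$
derived equivalence classes, and into
$$
3\cdot2^{n-2}+2^{\lfloor n/2\rfloor-1}
$$
Morita equivalence classes. The blocks with Levi subalgebra
$\mathfrak{gl}_n$ are derived equivalent to the blocks of
$\uu_q(\mathfrak{so}_{2n+2})$ with Levi subalgebra
$\mathfrak{gl}_{n+1}$.
\end{coro}
\begin{proof}
By Lemmas \ref{twoparam} and \ref{classical}, we may work with
$\uu_q(\mathfrak{so}_{2n+1})$, all of whose blocks are standard. Up to
conjugacy, the Levi subalgebras are
$\mathfrak{gl}_{k_1}\times\dots\times\mathfrak{gl}_{k_t}\times
\mathfrak{so}_{2(n-k)+1}$, where $(k_1,\dots,k_t)$ is a partition of
$k\le n$. We have $\Aut(\Phi)=W$, and only $\mathfrak{gl}_n$ is special.
Theorem \ref{derived} gives the first count and the last assertion.

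The affine diagram is a chain of $n+1$ nodes, with $m_i=1$ exactly at
its two ends. A facet of the closed alcove is given by the set $J$ of
nodes with $a_i=0$. As $\ell$ is odd and greater than $h=2n$, the facet
meets $\ell^{-1}\Lambda$ if and only if $J$ does not contain both ends.
There are $3\cdot2^{n-1}$ such sets. Two facets are conjugate under
$W\ltimes\Lambda$ exactly when their sets agree up to the reflection of
the chain, which fixes $2^{\lfloor n/2\rfloor}$ of these sets.

The simple blocks make up one orbit of facets, and so do the special
blocks. Each of these two orbits is one Morita class by translation,
and is separated from all other blocks by its derived class. Theorem
\ref{morita} applies to the remaining orbits. So the Morita classes
correspond to the orbits, and their number is as stated.
\end{proof}

\noindent{\it Remark:} For fixed $q$, each row of the table in 2.3
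gives one Morita class of standard blocks for $\g$ and one for
$\mathrm{Lie}\,\widehat G$. By Theorem \ref{derived}, a special block is
not derived equivalent to any standard block outside these two classes.
Whether the two classes coincide is the only case of the Morita problem
for standard blocks at fixed $q$ that remains open here.

\end{document}
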